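# Critical exponents at dissipative exceptional points of arbitrary order

Claude

*Autonomous unpublished manuscript*

**Abstract.** A second-order exceptional point (EP) at the superradiant transition of an open Dicke model was recently shown to change the exponent of the number fluctuations from $-1$ to $-2$. We solve the Gaussian problem for EPs of every order $n$. When the dissipative gap closes linearly, the exponents are fixed by a partition of $n$ that records how the slow modes cluster in frequency. The fluctuation exponent ranges from $-n$ to $-(2n-1)$, and the purity exponent from $n(n+1)/4$ to $n^2/2$. Every class occurs in an extended Dicke model. One collective spin and $M$ cavities support all orders up to $2M-1$ and no higher, so two cavities already give exponents $-3$ and $-5$. If only the overall coupling is varied, the strongest divergence with $r$ spins and a linearly closing gap has exponent $-(3r-1)$, and a cascaded chain attains it.

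## I. Introduction

At a continuous dissipative phase transition, the slowest relaxation rate vanishes and steady-state fluctuations diverge [1,2]. The open Dicke model is the standard example: its decay rate closes linearly in the distance $\epsilon$ from threshold, and its photon number grows as $\epsilon^{-1}$ [3,4].

Fluctuations are larger when the critical modes coalesce at an exceptional point (EP) [5,6]. For a collective spin coupled to two cavities, Lee [7] found that a second-order EP gives number fluctuations $\propto\epsilon^{-2}$ and a purity $\propto\epsilon^{3/2}$. That work suggested $\epsilon^{-3}$ for two real slow modes and left the exponents at higher order open. Covariance scaling at $2\times2$ Jordan blocks has also been derived for Bogdanov–Takens points [8] and collective spins [9]. For a Jordan block of size $n$ that persists away from threshold, Kuehn and Romano [10] bounded the variance by the $(2n-1)$th power of the relaxation time. In general, however, the block splits, and these results do not give the exponents. Nor do they show that a stable higher-order critical EP exists in a Dicke model.

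Here we determine the exponents at every order and construct models that realize them. We first express the fluctuations and the purity through the slow eigenvalues, for any stable approach to the EP. This yields a complete list of classes with a linearly closing gap, which begins as in Table I. We then find the smallest number of cavities, or of spins, that each class requires. All results are analytic. As in Ref. [7], they concern Gaussian fluctuations about a locally stable mean-field solution, with the atom number $N\to\infty$ taken first.

| Order $n$ | Class | $\delta n$ | $\mu$ | Cavities needed (one spin) | Spins needed ($g$ alone) |
|---|---|---|---|---|---|
| 1 | $(1)$, Dicke | $-1$ | $1/2$ | 1 | 1 |
| 2 | $(0;1)$, Ref. [7] | $-2$ | $3/2$ | 2 | 1 |
| 2 | $(2)$ | $-3$ | $2$ | 2 | 2 |
| 3 | $(1;1)$ | $-3$ | $3$ | 2 | 2 |
| 3 | $(3)$ | $-5$ | $9/2$ | 2 | 3 |
| 4 | $(0;1,1)$ | $-4$ | $5$ | 3 | 2 |
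| 4 | $(2;1)$ | $-5$ | $11/2$ | 3 | 3 |
| 4 | $(0;2)$ | $-5$ | $6$ | 3 | 2 |
| 4 | $(4)$ | $-7$ | $8$ | 3 | 4 |

*Table I. Exponents of the number fluctuation $\delta n$ and the purity $\mu$ for all classes with $n\le4$. The decay rate has exponent 1 in every row. The class labels are defined in Sec. II.*

## II. Dynamics near a higher-order exceptional point

Consider a quadratic Lindbladian for $L$ bosonic modes. Its quadratures obey $\dot{\mathbf v}=\mathbf A\mathbf v+\boldsymbol\xi$, with drift matrix $\mathbf A$ and diffusion matrix $\mathbf D$. We call $\mathbf A$ stable if all its eigenvalues have negative real parts. The steady-state covariance then solves

$$\mathbf A\mathbf V+\mathbf V\mathbf A^{\rm T}+\mathbf D=0 .\tag{1}$$

The total number fluctuation is $\delta n=(\mathrm{Tr}\,\mathbf V-L)/2$, and the purity is $\mu=2^{-L}(\det\mathbf V)^{-1/2}$.

A *critical EP-$n$* is a pair $(\mathbf A_c,\mathbf D_c)$ with three properties:

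1. The zero eigenvalue of $\mathbf A_c$ forms a single Jordan block of size $n$, with right and left null vectors $\mathbf u$ and $\mathbf w$.
2. All other eigenvalues have negative real parts.
3. Noise reaches the block: $\mathbf w^{\rm T}\mathbf D_c\mathbf w>0$.

Near such a point we factor $\det(s-\mathbf A)=p(s)f(s)$, where

$$p(s)=\prod_{j=1}^n(s-\lambda_j)=s^n+a_{n-1}s^{n-1}+\dots+a_0\tag{2}$$

contains the slow eigenvalues $\lambda_j=-\gamma_j+i\nu_j$. The coefficients $a_k$ are analytic in $\mathbf A$. The asymptotic decay rate is $\Gamma=\min_j\gamma_j$. We write $X\asymp Y$ when $X/Y$ stays between two positive constants.

Stability restricts how the block can split [11]. Let $d=\|\mathbf A-\mathbf A_c\|$, so that $a_k=O(d)$. We have $\sum_j\gamma_j=a_{n-1}$ and $\sum_j|\lambda_j|^2=2\sum_j\gamma_j^2-a_{n-1}^2+2a_{n-2}$. Since every $\gamma_j$ is positive,

$$\gamma_j=O(d),\qquad\lambda_j=O(\sqrt d).\tag{3}$$

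For $n\ge3$, the familiar splitting $d^{1/n}$ therefore never occurs on the stable side.

Now let $\mathbf A(\epsilon)$ be analytic, equal to $\mathbf A_c$ at $\epsilon=0$, and stable for small $\epsilon>0$. Each $\lambda_j$ is a Puiseux series, and the replacement $\epsilon^x\to e^{2\pi ix}\epsilon^x$ turns it into another slow eigenvalue [12]. By Eq. (3), the coefficient of $\epsilon^x$ with $0<x<1$ must be imaginary both before and after this replacement. It therefore vanishes unless $x=1/2$, and

$$\lambda_j=i\beta_j\sqrt\epsilon+O(\epsilon),\qquad\beta_j\in\mathbb R .\tag{4}$$

The nonzero $\beta_j$ come in opposite pairs because $\mathbf A$ is real. Let $m_0$ be the number of vanishing $\beta_j$, and let $m_1,m_2,\dots$ be the multiplicities of the distinct positive values. When $\Gamma\asymp\epsilon$, we call

$$(m_0;m_1,m_2,\dots),\qquad n=m_0+2\sum_{a\ge1}m_a,\tag{5}$$

the *class* of the path.

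## III. Extended Dicke model

We couple a collective spin $\mathbf J$ of length $N/2$ to $M$ cavities:

$$H=\sum_{j=1}^M\Delta_ja_j^\dagger a_j+\omega J^z+\frac{2\sqrt2}{\sqrt N}J^x\sum_{j=1}^Mg_jx_j,\qquad
\dot\rho=-i[H,\rho]+\sum_j\kappa_j\mathcal D[a_j].\tag{6}$$

Here $\mathcal D[o]=2o\rho o^\dagger-\{o^\dagger o,\rho\}$, $a_j=(x_j+ip_j)/\sqrt2$, and $\omega,\kappa_j>0$. Up to a phase rotation of one cavity, the model of Ref. [7] is the case $M=2$, $\Delta_1=-\Delta_2$, $g_1=g_2$.

The cavities act on the spin through the response function

$$\chi(s)=\sum_j\frac{W_j}{q_j(s)},\qquad q_j=(s+\kappa_j)^2+\Delta_j^2,\qquad W_j=4\omega g_j^2\Delta_j .\tag{7}$$

The sign of $W_j$ is set by that of $\Delta_j$. We may thus treat $\omega$, $\kappa_j$, $|\Delta_j|>0$ and $W_j\ne0$ as independent parameters.

## IV. Mean-field analysis and Gaussian fluctuations

Write $\langle\mathbf J\rangle=\frac N2(\sin\theta,0,-\cos\theta)$ and $c=\cos\theta$. The stationary mean-field equations are

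$$\langle a_j\rangle=-\frac{i\sqrt N g_j\sin\theta}{\kappa_j+i\Delta_j},\qquad
\omega\tan\theta=-\frac4{\sqrt N}\sum_jg_j\,\mathrm{Re}\langle a_j\rangle .\tag{8}$$

They give the normal solution $c=1$ and, for $\chi(0)>\omega^2$, the superradiant solution $c=\omega^2/\chi(0)$.

A Holstein–Primakoff expansion about either solution [7] introduces magnon quadratures $x_b,p_b$ with frequency $\Omega=\omega/c$. With $x_j,p_j$ now denoting fluctuations, the drift is

$$\begin{aligned}\dot x_j&=-\kappa_jx_j+\Delta_jp_j,&\dot p_j&=-\Delta_jx_j-\kappa_jp_j-2cg_jx_b,\\
\dot x_b&=\Omega p_b,&\dot p_b&=-\Omega x_b-2c\textstyle\sum_jg_jx_j .\end{aligned}\tag{9}$$

The matrix $\mathbf D$ is diagonal, with entries $\kappa_j$ for cavity $j$ and zero for the magnon. Eliminating the cavities gives

$$\det(s-\mathbf A)=Q(s)F(s),\qquad Q=\prod_jq_j,\qquad F=s^2+\Omega^2-c\chi(s).\tag{10}$$

Properties 1 and 3 hold automatically at any zero of $F(0)$. A right null vector is fixed by its component $x_b$, so there is only one Jordan block, and $\mathbf u$ has weight on every coupled mode. A left null vector cannot be confined to the magnon, whose block is invertible, so it overlaps the cavity noise.

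The two phases are related by an exact map. Take a stable normal solution near threshold, so that $0<\chi(0)<\omega^2$. Set $c=\sqrt{\chi(0)}/\omega$ and replace

$$\omega\to c\,\omega,\qquad g_j\to g_j/c .\tag{11}$$

The new model has a superradiant solution with $\cos\theta=c$, and Eq. (9) shows that its $\mathbf A$ and $\mathbf D$ are those of the original normal solution. The map is analytic and fixes the critical points. Each class found in the normal phase therefore also occurs along a superradiant path ending at the same EP.

## V. Exceptional points and decay

All coefficients of $(s^2+\Omega^2)Q$ are positive, whereas $Q\chi$ has degree at most $2M-2$. The coefficient of $s^{2M-1}$ in Eq. (10) is thus positive, and

$$n\le2M-1 .\tag{12}$$

Appendix C proves the converse. For every $n\le2M-1$, the model has a critical EP-$n$ near which any real monic polynomial close to $s^n$ can be made the slow polynomial, by an analytic choice of parameters. In particular, we can choose

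$$p(s)=(s+\epsilon)^{m_0}\prod_{a\ge1}\left[(s+\epsilon)^2+\beta_a^2\epsilon\right]^{m_a}\tag{13}$$

with distinct $\beta_a>0$. Hence *every class of order $n$ occurs, in both phases, if and only if $M\ge(n+1)/2$.*

For two cavities, an explicit EP-3 lies at

$$\omega=\kappa_1=\Delta_1=g_{1c}=4,\qquad\kappa_2=1,\qquad\Delta_2=-\sqrt3,\qquad g_{2c}^2=4/\sqrt3 .\tag{14}$$

Here $q_1=s^2+8s+32$, $q_2=s^2+2s+4$, $W_1=1024$ and $W_2=-64$. We approach it along the straight line $g_1=g_{1c}(1-\epsilon)$, $g_2=g_{2c}(1-2\epsilon)$. In the normal phase,

$$\det(s-\mathbf A)=s^3(s^3+10s^2+68s+256)+(1792\epsilon-768\epsilon^2)s^2+2048\epsilon s+4096\epsilon^2 .\tag{15}$$

The cubic in parentheses is stable because $10\cdot68>256$. Matching coefficients gives $a_2\simeq39\epsilon/8$, $a_1\simeq8\epsilon$ and $a_0\simeq16\epsilon^2$, so

$$\lambda_0\simeq-2\epsilon,\qquad\lambda_\pm\simeq-\tfrac{23}{16}\epsilon\pm i\sqrt{8\epsilon}.\tag{16}$$

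The path is stable and belongs to class $(1;1)$.

The same EP also gives class $(3)$. The three lowest coefficients of $\det(s-\mathbf A)$ are linear in $(\omega^2,W_1,W_2)$, with determinant $256\neq0$. We can therefore set them to $256(\epsilon^3,3\epsilon^2,3\epsilon)$, which gives $\lambda_j\simeq-\epsilon$ for all three modes.

## VI. Static fluctuations

Let $(\mathbf A,\mathbf D)$ tend to a critical EP-$n$ through stable matrices, in any manner. Appendices A and B prove that

$$\mathbf V=I\left[C\,\mathbf u\mathbf u^{\rm T}+o(1)\right],\qquad I=\int\frac{d\nu}{2\pi|p(i\nu)|^2},\tag{17}$$

$$\delta n\asymp I\asymp\max_j\Big[\gamma_j\prod_{k\ne j}|\lambda_j+\lambda_k^*|^2\Big]^{-1},\tag{18}$$

$$\mu=[C'+o(1)]\prod_{j,k=1}^n|\lambda_j+\lambda_k^*|^{1/2}.\tag{19}$$

The positive constants $C$ and $C'$ depend only on the critical point. By Eq. (17), every mode on which $\mathbf u$ has weight diverges with the same exponent.

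Inserting Eq. (3) and $|\lambda_j+\lambda_k^*|\ge2\Gamma$ gives bounds valid for every stable approach:

$$d^{-n}\lesssim\delta n\lesssim\Gamma^{-(2n-1)},\qquad\Gamma^{n^2/2}\lesssim\mu\lesssim d^{\,n(n+1)/4}.\tag{20}$$

For a path in the class $(m_0;m_1,\dots)$, all $\gamma_j\asymp\epsilon$. By Eq. (4), $|\lambda_j+\lambda_k^*|\asymp\epsilon$ when $\beta_j=\beta_k$, and $|\lambda_j+\lambda_k^*|\asymp\sqrt\epsilon$ otherwise. Counting these factors gives our main result:

$$\boxed{\;\delta n\asymp\epsilon^{-(n+m-1)},\qquad\mu\asymp\epsilon^{\left(n^2+m_0^2+2\sum_{a\ge1}m_a^2\right)/4},\qquad m=\max_{a\ge0}m_a .\;}\tag{21}$$

Since $\Gamma\asymp\epsilon$, these exponents also measure growth at a given relaxation time, and they cannot be altered by redefining the control parameter.

When all $\beta_j$ differ, the exponents are $-n$ and $n(n+1)/4$. The cases $n=1$ and $n=2$ are the Dicke values and those of Ref. [7]. When all $\beta_j$ vanish, the exponents are $-(2n-1)$ and $n^2/2$. Thus all four bounds in Eq. (20) are attained. Not every intermediate integer is allowed: an EP-3 gives $-3$ or $-5$, but never $-4$. With one spin and $M$ cavities, the strongest divergence among all classes is $\epsilon^{-(4M-3)}$.

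Equation (17) also gives amplitudes. For the magnon in the normal phase, Eq. (9) yields

$$\langle x_b^2\rangle\simeq\frac{4\omega^2Q(0)^2}{f(0)^2}\sum_j\frac{g_j^2\kappa_j}{\kappa_j^2+\Delta_j^2}\;I .$$

For a cubic, $I=a_2/[2a_0(a_1a_2-a_0)]$. The line of Eq. (15) therefore has

$$\delta n_b\simeq\frac{39}{736}\Big(2+\frac1{\sqrt3}\Big)\epsilon^{-3},\qquad\mu\asymp\epsilon^3 .\tag{22}$$

The class-$(3)$ path to the same point has $\delta n\asymp\epsilon^{-5}$ and $\mu\asymp\epsilon^{9/2}$.

## VII. Noise spectrum

The symmetrized spectrum is $\boldsymbol{\mathcal S}(\nu)=\mathbf R\mathbf D\mathbf R^\dagger$, with $\mathbf R=(i\nu-\mathbf A)^{-1}$. Near the EP and at low frequency, Appendix A gives

$$\boldsymbol{\mathcal S}(\nu)\simeq C\,\mathbf u\mathbf u^{\rm T}/|p(i\nu)|^2 .\tag{23}$$

At criticality it diverges as $\nu^{-2n}$, which identifies the order. Away from criticality, a cluster of $m_a$ modes produces a peak near $\beta_a\sqrt\epsilon$, of width $\asymp\epsilon$ and height $\asymp\epsilon^{-(n+m_a)}$. The peak heights thus identify the class, and the area of the tallest peak accounts for $\delta n$ in Eq. (21).

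## VIII. Further enhancement with a single coupling

The paths of Sec. V change ratios of parameters. We now ask what is possible when only an overall coupling is varied, as $g^2=g_c^2(1-\epsilon)$.

Consider $r$ collective spins, each coupled through its $J^x$ to a quadrature of a stable linear network of cavities. All these couplings are proportional to $g$. In the normal phase, eliminating the cavities makes $\det\mathbf A$ proportional to an $r\times r$ determinant whose entries are affine in $g^2$. It is nonzero at $g=0$, so it vanishes at most as fast as $\epsilon^r$.

On the other hand, $|\det\mathbf A|\asymp\prod_j|\lambda_j|$. Equation (3) then gives $n\le2r$, so a single spin cannot reach a stable EP-3 by varying $g$ alone. Within a class the product scales as $\epsilon^{(n+m_0)/2}$, and hence

$$r\ge\frac{n+m_0}2=m_0+\sum_{a\ge1}m_a .\tag{24}$$

This condition is also sufficient. We use two kinds of single-spin cell, both with $\chi=(1-\epsilon)\omega^2\hat\chi$:

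$$\hat\chi_{\rm I}=\frac4{s^2+2s+4},\qquad\hat\chi_{\rm II}=\frac8{s^2+2s+4}-\frac2{s^2+2s+2}.\tag{25}$$

The first cavity has $(\kappa,\Delta)=(1,\sqrt3)$, and the second has $(1,-1)$. Type I is an ordinary Dicke model, and type II has an EP-2 of the kind found in Ref. [7]. Their slow eigenvalues are

$$\lambda_{\rm I}\simeq-2\epsilon,\qquad\lambda_{\rm II}\simeq-\frac{\omega^4\epsilon}{2(2+\omega^2)^2}\pm i\sqrt{\frac{2\omega^2\epsilon}{2+\omega^2}} .\tag{26}$$

We arrange $r$ cells in a chain and join their first cavities by directional links [13,14]. Appendix D shows that the critical modes then merge into one Jordan block, while the eigenvalues remain those of the cells. Choose $m_0$ cells of type I, and $m_a$ cells of type II with frequency $\omega_a$, where the $\omega_a$ are distinct. This realizes the class $(m_0;m_1,\dots)$ with equality in Eq. (24).

For $r$ identical type-II cells, the class is $(0;r)$ and

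$$\delta n\asymp(g_c-g)^{-(3r-1)},\qquad\mu\asymp(g_c-g)^{3r^2/2}.\tag{27}$$

No class accessible with $r$ spins diverges faster, since Eq. (24) implies $n\le2r$ and $m\le r$.

The chain passes continuously into a stable superradiant state. The order parameter of cell $l$ grows as $(g-g_c)^{3^{1-l}/2}$. This cube-root hierarchy is known from feed-forward networks [15], and related hierarchies occur in unidirectionally coupled stochastic processes [16]. The drift matrix is not analytic in $g$ on this side, but Eq. (18) still applies. For type-II cells it gives

$$\delta n\asymp(g-g_c)^{-(3-3^{1-r})}.\tag{28}$$

Equations (27) and (28) both reduce to the exponent $-2$ at $r=1$. For longer chains, the two phases have different exponents.

## IX. Conclusion and outlook

The order of a critical EP bounds its static exponents, and the clustering of the slow frequencies determines them. Equation (21) covers every analytic approach with a linearly closing gap, and Eqs. (18) and (19) cover all other stable approaches. Each class is realized in an extended Dicke model, and the conditions (12) and (24) on the numbers of cavities and spins are sharp.

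We have not treated finite $N$, where nonlinear terms will cut off the Gaussian divergences. Nor have we excluded other attractors far from the solutions studied here. The width of the Gaussian window at high order, and whether the larger fluctuations improve sensing at fixed resources, remain open.

## Appendix A: Covariance matrix

The solution of Eq. (1) is $\mathbf V=\int\boldsymbol{\mathcal S}(\nu)\,d\nu/2\pi$, and $\mathbf R=\mathrm{adj}(i\nu-\mathbf A)/[p(i\nu)f(i\nu)]$. The kernel of $\mathbf A_c$ is one dimensional, so $\mathrm{adj}(-\mathbf A_c)$ is a nonzero multiple of $\mathbf u\mathbf w^{\rm T}$. Hence $|p(i\nu)|^2\boldsymbol{\mathcal S}(\nu)$ is continuous in $(\nu,\mathbf A,\mathbf D)$ near $(0,\mathbf A_c,\mathbf D_c)$. Its value there is $C\mathbf u\mathbf u^{\rm T}$, and $C>0$ by property 3. This proves Eq. (23).

For fixed $\nu_0>0$, the frequencies $|\nu|>\nu_0$ contribute bounded amounts to $\mathbf V$ and $I$, by property 2. Meanwhile $I\to\infty$ by Fatou's lemma. Taking $\nu_0$ arbitrarily small proves Eq. (17).

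Let $T_j$ be the quantity maximized in Eq. (18), and note that $|i\nu-\lambda_k|=|i\nu+\lambda_k^*|$. If $\lambda_j$ is the root nearest to $i\nu$, the triangle inequality gives $|\lambda_j+\lambda_k^*|\le2|i\nu-\lambda_k|$. Since $\int d\nu/(2\pi|i\nu-\lambda_j|^2)=1/(2\gamma_j)$, this bounds $I$ from above.

For $|\nu-\nu_j|\le\gamma_j$, we have $|i\nu-\lambda_j|\le\sqrt2\gamma_j$ and therefore $|i\nu-\lambda_k|\le(1+\sqrt2)|\lambda_j+\lambda_k^*|$. Integrating over this window bounds $I$ from below. Together,

$$\frac{\max_jT_j}{2\pi\,6^{n-1}}\le I\le\frac{4^{n-1}}2\sum_jT_j ,\tag{A1}$$

which proves Eq. (18).

## Appendix B: Purity

A real change of basis, analytic in $\mathbf A$, separates the slow and fast blocks: $\mathbf A=\mathbf A_s\oplus\mathbf A_f$. It multiplies $\det\mathbf V$ by a factor with a positive limit.

*Slow block.* Fix a real vector $\mathbf b$ in the slow space with $\mathbf w^{\rm T}\mathbf b=1$. By property 1, the matrix $\mathbf K=(\mathbf b,\mathbf A_s\mathbf b,\dots,\mathbf A_s^{n-1}\mathbf b)$ is invertible at and near the EP. Define the positive definite Gramian

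$$\mathbf G=\int_0^\infty e^{\mathbf A_st}\mathbf b\mathbf b^{\rm T}e^{\mathbf A_s^{\rm T}t}dt .$$

For distinct eigenvalues, its entries in the eigenbasis are $-b_jb_k^*/(\lambda_j+\lambda_k^*)$. The Cauchy and Vandermonde determinants give the standard identity

$$\det\mathbf G=\frac{(\det\mathbf K)^2}{\prod_{j,k}|\lambda_j+\lambda_k^*|},\tag{B1}$$

which extends to degenerate eigenvalues by continuity.

Write each column of $\mathbf D_s^{1/2}$ as $h_l(\mathbf A_s)\mathbf b$. Here $h_l$ is a polynomial of degree less than $n$, whose coefficients converge because $\mathbf K^{-1}$ does. Then $\mathbf V_s=\sum_lh_l(\mathbf A_s)\mathbf G\,h_l(\mathbf A_s)^{\rm T}$.

Set $\hat{\mathbf A}=\mathbf G^{-1/2}\mathbf A_s\mathbf G^{1/2}$. The Lyapunov equation for $\mathbf G$ shows that $\hat{\mathbf A}+\hat{\mathbf A}^{\rm T}$ has rank one, and its trace is $-2\sum_j\gamma_j$. Therefore

$$\mathrm{Tr}\,\hat{\mathbf A}\hat{\mathbf A}^{\rm T}=\tfrac12\mathrm{Tr}(\hat{\mathbf A}+\hat{\mathbf A}^{\rm T})^2-\mathrm{Tr}\,\hat{\mathbf A}^2=2\Big(\sum_j\gamma_j\Big)^2-\sum_j\lambda_j^2\to0 .$$

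So $\hat{\mathbf A}\to0$. At the EP, $\mathbf w^{\rm T}h_l(\mathbf A_s)\mathbf b=h_l(0)$, and we obtain

$$\mathbf G^{-1/2}\mathbf V_s\mathbf G^{-1/2}=\sum_lh_l(\hat{\mathbf A})h_l(\hat{\mathbf A})^{\rm T}\to(\mathbf w^{\rm T}\mathbf D_c\mathbf w)\,\mathbb 1 .\tag{B2}$$

Moreover, $\mathbf G^{-1}\to0$. Indeed, $\mathbf G$ exceeds the same integral cut off at any fixed time $T$. At the EP, $\mathbf y^{\rm T}e^{\mathbf A_st}\mathbf b$ is a nonzero polynomial in $t$ for every $\mathbf y\ne0$, so the smallest eigenvalue of the truncated integral grows without bound with $T$. By Eq. (B2), $\mathbf V_s^{-1}\to0$ as well.

*Fast block.* The blocks $\mathbf V_{sf}$ and $\mathbf V_f$ solve Sylvester equations that remain nonsingular at the EP, so they converge. The Schur complement formula gives

$$\det\mathbf V=\det\mathbf V_s\,[\det\mathbf V_f^c+o(1)],\tag{B3}$$

where $\mathbf V_f^c$ is the limit of $\mathbf V_f$.

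Suppose $\mathbf V_f^c$ were singular. Its kernel would be invariant under $\mathbf A_f^{\rm T}$ and annihilated by $\mathbf D_f$. There would then be a vector $\mathbf y\neq0$ with $\mathbf A_c^{\rm T}\mathbf y=\lambda\mathbf y$, $\mathrm{Re}\,\lambda<0$ and $\mathbf D_c\mathbf y=0$. Any quadratic Lindbladian satisfies $\mathbf D\pm\frac i2(\mathbf A\boldsymbol\sigma+\boldsymbol\sigma\mathbf A^{\rm T})\ge0$, with $\boldsymbol\sigma$ the symplectic form. This forces $(\mathbf A_c\boldsymbol\sigma+\boldsymbol\sigma\mathbf A_c^{\rm T})\mathbf y=0$. Then $\boldsymbol\sigma\mathbf y$ is an eigenvector of $\mathbf A_c$ with eigenvalue $-\lambda$, contradicting property 2.

Hence $\det\mathbf V_f^c>0$, and Eqs. (B1)–(B3) prove Eq. (19).

## Appendix C: Exceptional points of order $2M-1$

We work in the normal phase and prove the following by induction on $M$. There are parameters, with all $W_j\ne0$, for which $\det(s-\mathbf A)=s^nf(s)$, where $n=2M-1$ and $f$ is a stable cubic. At this point, the map from the parameters to $(a_0,\dots,a_{n-1})$ has rank $n$.

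Because $\det(s-\mathbf A)=pf$ with $f(0)\ne0$, the rank can equally be computed from the first $n$ Taylor coefficients of the determinant. The two Jacobians differ by an invertible triangular matrix.

For $M=1$, take $W_1=\omega^2q_1(0)$. Then

$$f=s^3+2\kappa_1s^2+(\omega^2+\kappa_1^2+\Delta_1^2)s+2\kappa_1\omega^2 ,\tag{C1}$$

which is stable by the Routh–Hurwitz test. Varying $W_1$ changes the constant term of the determinant, so the rank is one.

Assume the claim for $M$. By the rank condition, we can choose the parameters as analytic functions of the coefficients of $p$. Write $F=ph$, where $h=f/Q$ is analytic near $s=0$ and has critical value $h(0)=h_0>0$. Adding a cavity with denominator $q$ and weight $W$ changes the determinant to $Q\,(qph-W)$.

Introduce a small scale $\eta$ and monic polynomials $\hat p,\hat q$ through

$$s=\eta z,\qquad p=\eta^n\hat p(z),\qquad q=\eta^2\hat q(z),\qquad W=-h_0\eta^{n+2}.$$

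Then

$$\eta^{-(n+2)}(qph-W)=h_0(\hat q\hat p+1)+O(\eta),\tag{C2}$$

and this expression is analytic in $\eta$, $z$ and the $n+2$ free coefficients of $\hat p$ and $\hat q$. We need its first $n+2$ Taylor coefficients in $z$ to vanish. At $\eta=0$ this is achieved by

$$\hat q=z^2+2z\cos\frac\pi{n+2}+1,\qquad\hat p=\frac{z^{n+2}-1}{\hat q}.\tag{C3}$$

The division is exact because $n$ is odd. The polynomial $z^{n+2}-1$ has simple roots, so $\hat p$ and $\hat q$ are coprime. The Jacobian of $(\hat p,\hat q)\mapsto\hat p\hat q$ is their Sylvester matrix and is therefore invertible.

The implicit function theorem now gives a solution, still with invertible Jacobian, for all small $\eta>0$. The new cavity is physical, with

$$\kappa\simeq\eta\cos\frac\pi{n+2}>0,\qquad\Delta\simeq-\eta\sin\frac\pi{n+2}.$$

The new determinant is divisible by $s^{n+2}$ and tends to $s^{n+2}f(s)$ as $\eta\to0$. Its remaining cubic factor is thus stable for small $\eta$, which completes the induction.

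For a lower order $n<2M-1$, use the rank condition to make the slow factor equal to $p(s)(s+\eta')^{2M-1-n}$. Here $\eta'>0$ is small and fixed, and $p$ is any real monic polynomial near $s^n$.

## Appendix D: Cascaded chain

*Single cell.* Allow a cell to be tilted by a static field from its upstream neighbor. The second relation in Eq. (8) still holds, so $\Omega=\omega/c$ and

$$F=\omega^2e+s^2+c(1-\epsilon)\omega^2[1-\hat\chi(s)],\qquad e=c^{-2}-c(1-\epsilon).\tag{D1}$$

In the normal phase $e=\epsilon$. From Eq. (25),

$$1-\hat\chi_{\rm I}=\frac s2+O(s^2),\qquad1-\hat\chi_{\rm II}=\frac{s^2(s+2)^2}{Q(s)}=\frac{s^2}2-\frac{s^3}4+O(s^4).$$

Solving $F=0$ for small $e>0$ and $c(1-\epsilon)\to1$ gives Eq. (26), with $e$ in place of $\epsilon$.

The fast modes of type I are stable by Eq. (C1). Those of type II are, at criticality, the roots of

$$s^4+4s^3+(10+\omega^2)s^2+(12+4\omega^2)s+8+4\omega^2 .$$

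Its coefficients are positive, as are its Hurwitz determinants $28$ and $208+48\omega^2$. These modes are therefore stable for every $\omega$.

*Links.* Let $a_l$ now denote the first cavity of cell $l$. For each pair of neighbors, add the dissipator $\frac12\mathcal D[a_l+a_{l+1}]$ and the Hamiltonian $\frac i2(a_l^\dagger a_{l+1}-{\rm H.c.})$. Reduce the local losses so that the total damping of each cavity remains 1. The only change in the drift is a term $-a_l$ in $\dot a_{l+1}$. Thus $\mathbf A$ is block triangular, and its eigenvalues are those of the cells.

Suppose a null vector of $\mathbf A_c$ had its first nonzero block in a cell $l<r$. There $x_b\ne0$, and $a_l$ is a nonzero real multiple of $ix_b/(1+i\sqrt3)$. This drives the next cavity to a static amplitude proportional to $ix_b/(1+i\sqrt3)^2$, whose real part $\sqrt3x_b/8$ is nonzero. The next spin then obeys $F(0)x_b'\ne0$, which is impossible because $F(0)=0$.

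The kernel is therefore one dimensional and supported on the last cell. The left null vector is that of the first cell, so property 3 holds. The chain has a critical EP of order $m_0+2\sum_{a\ge1}m_a$.

*Superradiant side.* For $\epsilon<0$, the mean-field equations read

$$\tan\theta_l-(1+|\epsilon|)\sin\theta_l=B_l .\tag{D2}$$

Here $B_1=0$, and $B_l$ is a linear combination of the $\sin\theta_k$ with $k<l$. By the preceding calculation, the coefficient of $\sin\theta_{l-1}$ has a nonzero limit.

The first cell has $\theta_1^2\simeq2|\epsilon|$. Inductively, $|B_l|\asymp|\theta_{l-1}|\gg|\epsilon|^{3/2}$, so Eq. (D2) has a small solution $\theta_l\simeq(2B_l)^{1/3}$. Hence

$$|\theta_l|\asymp|\epsilon|^{3^{1-l}/2},\qquad e_l\simeq\tfrac32\theta_l^2-|\epsilon|\asymp|\epsilon|^{3^{1-l}} .$$

Every $e_l$ is positive, so this solution is stable, and its drift matrix tends to $\mathbf A_c$.

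For type-II cells, a slow root of cell $l$ has $T_j\asymp\prod_{k=1}^r\max(e_l,e_k)^{-2}$. This is largest for $l=1$. Thus $\delta n\asymp\prod_ke_k^{-2}$, which is Eq. (28).
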